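\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\z{{\mathbb Z}}
\def\ee{\mathrm{e}}
\def\ii{\mathrm{i}}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\centerline{\large\bf The critical Derrida--Retaux model: a short proof}
\medskip
\centerline{\large\bf of the decay of the moment generating function}

\bigskip\bigskip

{\leftskip=1.5truecm \rightskip=1.5truecm \small

\noindent{\slshape\bfseries Summary.} Chen, Derrida, Hu, Lifshits and
Shi~\cite{CDHLS} showed that in the critical Derrida--Retaux model,
$\E(m^{X_n})-1$ tends to $0$, and is of order $\frac1n$ under a third moment
condition. We give a short, self-contained proof of both results, including the
dependence of the bounds on the initial law. It rests on one identity, obtained
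by taking the imaginary part of the recursion at a well-chosen complex point.
The proof also shows that the upper bound of order $\frac1n$ holds without the
moment condition.

}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $m\ge 2$ be an integer, and let $X_0$ be a non-degenerate random variable
with values in $\z_+:=\{0,1,2,\ldots\}$. The laws of $X_1,X_2,\ldots$ are defined by
\begin{equation}\label{iter}
  X_{n+1}=(X_n^{(1)}+\cdots+X_n^{(m)}-1)^+,\qquad n\ge 0,
\end{equation}
the $X_n^{(j)}$ being independent and distributed as $X_n$.

This recursion was studied by Collet, Eckmann, Glaser and Martin~\cite{CEGM} in
connection with spin glasses, and by Derrida and Retaux~\cite{DR} as a toy model
of depinning; see \cite{DS} for a survey. By a theorem of \cite{CEGM}, which we
shall not need, the boundary between the phases where the free energy
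$\lim_n m^{-n}\E(X_n)$ is positive and where it vanishes is given by
\begin{equation}\label{crit}
  (m-1)\,\E(X_0\,m^{X_0})=\E(m^{X_0})<\infty .
\end{equation}
Our purpose is to give a simpler proof of the main results of \cite{CDHLS} on
this {\bf critical regime}. They are Theorems 2 and 3 of that paper, which we
state together.

\begin{theorem}\label{t:main}
{\bf (Chen et al.~\cite{CDHLS}).}
Under \eqref{crit}, $\E(m^{X_n})\to1$ as $n\to\infty$. If moreover
$\Lambda_0:=\E(X_0^3\,m^{X_0})$ is finite, then for all $n\ge1$,
$$
  c_1\Big(\frac{\P(X_0=0)}{\Lambda_0}\Big)^{1/2}\frac1n
  \le \E(m^{X_n})-1\le
  c_2\Big(\frac{\Lambda_0}{\P(X_0=0)}\Big)^{1/2}\frac1n\,,
$$
where $c_1,c_2\in(0,\infty)$ depend only on $m$.
\end{theorem}

The convergence and the upper bound will both come from the following stronger
estimate, which is valid for every critical initial law.

\begin{theorem}\label{t:upper}
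There is a constant $c_3$, depending only on $m$, such that under \eqref{crit},
$$
  \E(m^{X_n})-1\le\frac{c_3}{n}\,\log\frac{\ee}{\P(X_0=0)}\,,\qquad n\ge1 .
$$
\end{theorem}

The proof in \cite{CDHLS}, which extends Appendix III of \cite{CEGM}, is the one
on which later work relies (see for instance \cite[Lemma 4.4]{ACHS}). Its core is
a pair of bounds on the product $\prod_{k<n}[\E(m^{X_k})]^{m-1}$, obtained by two
different methods. The lower bound uses a special combination of the generating
function and its derivatives up to order three. It treats $m=2$ and $m\ge3$
separately, and quotes an inequality of \cite{CEGM} for $m=2$. The upper bound
uses another auxiliary function, of order two, whose recursion has a quadratic
error term that must be controlled. A sharp logarithmic inequality then leads
from the product to its factors.

We replace both auxiliary functions by one observation. At the point
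$s=1+\ee^{2\ii\theta}+\cdots+\ee^{2\ii(m-1)\theta}$, the recursion for the
generating function becomes, after a rotation,
$$
  r\,Z_{n+1}=Z_n^m+\hbox{(a real number)},\qquad r=|s| .
$$
So $\im Z_n$ evolves multiplicatively, and this yields upper and lower bounds at
the same time (Proposition \ref{p:key}). No derivative of order higher than one is
computed, all values of $m$ are treated together, and a crude estimate suffices
to pass from the product to its factors.

Several ingredients are borrowed, although all are proved below. The invariance
of \eqref{crit} is due to \cite{CEGM}. Lemma \ref{l:markov} is a truncated variant
of the inequality between $\E(m^{X_n})-1$ and the third derivative in
\cite{CDHLS}. From that paper we also take the ideas of bounding the increments
of the square root of the product, and of comparing times $n/2$ and $n$.
Truncated third moments of the initial law were used in \cite{CDDHLS,CS}. Taking
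imaginary parts to remove a real inhomogeneous term is a classical device for
Riccati equations, and the Laplace transform in the continuous version of the
model \cite{DR,CDDS} solves such an equation. We do not know of an earlier use
of this device for \eqref{iter}. (Our attributions to \cite{CEGM} follow
\cite{CDHLS,CS}.)

\medskip

The remaining sections are arranged in this way:

$\bullet$ Section \ref{s:G}: Elementary facts, and the statement of Proposition \ref{p:key};

$\bullet$ Section \ref{s:upper}: Proof of Theorem \ref{t:upper};

$\bullet$ Section \ref{s:key}: Proof of Proposition \ref{p:key};

$\bullet$ Section \ref{s:main}: Proof of Theorem \ref{t:main};

$\bullet$ Section \ref{s:more}: By-products, not needed for the theorems.

\medskip

Condition \eqref{crit} is in force from now on. The positive constants
$c_1,c_2,\ldots$ depend on $m$ alone. We write $a\lesssim b$ if $a\le c\,b$ for
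such a constant $c$, and $a\asymp b$ if $a\lesssim b$ and $b\lesssim a$. As usual,
$a\wedge b:=\min\{a,b\}$.

\section{Generating functions and truncated moments}
\label{s:G}

\subsection{Evolution at criticality}

For $n\ge0$, put
$$
  G_n(s):=\E(s^{X_n}),\qquad g_n:=G_n(m),\qquad
  \varepsilon_n:=g_n-1,\qquad p_n:=\P(X_n=0),
$$
$$
  W_n:=(m-1)X_n-1,\qquad b_n:=\prod_{k=0}^{n-1}g_k^{m-1}\quad(b_0:=1).
$$
By \eqref{iter} and induction, the series $G_n(s)$ converge absolutely for
complex $s$ with $|s|\le m$, and
\begin{equation}\label{rec}
  s\,G_{n+1}(s)=G_n(s)^m+(s-1)\,p_n^m .
\end{equation}

\begin{lemma}\label{l:basic}
Let $n\ge0$.

{\rm (i)} We have $m(m-1)G_n'(m)=g_n$, that is, $\E(W_n\,m^{X_n})=0$.

{\rm (ii)} If $|s|\le m$, then $|G_n(s)-g_n|\le\frac{|s-m|}{m(m-1)}\,g_n$.

{\rm (iii)} We have $0\le\varepsilon_n\le1$ and
$\varepsilon_{n+1}/b_{n+1}\le\varepsilon_n/b_n$.
\end{lemma}

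\noindent{\it Proof.} (i) For $n=0$ this is \eqref{crit}. If it holds for $n$,
differentiating \eqref{rec} and letting $s\uparrow m$ gives
$$
  g_{n+1}+m\,G_{n+1}'(m)=\frac{g_n^m}{m-1}+p_n^m=\frac{m\,g_{n+1}}{m-1}\,,
$$
which is the claim for $n+1$.

(ii) Since $|s^k-m^k|\le k\,m^{k-1}|s-m|$, we have
$|G_n(s)-g_n|\le|s-m|\,G_n'(m)$. Now use (i).

(iii) With $s=1$, (ii) reads $\varepsilon_n\le(1+\varepsilon_n)/m$, so
$\varepsilon_n\le1$. With $s=m$, \eqref{rec} gives
$\varepsilon_{n+1}\le(g_n^m-1)/m\le g_n^{m-1}\varepsilon_n$.\qed

\subsection{Truncated moments and products}

We have $W_n=-1$ if $X_n=0$, and $W_n\ge0$ otherwise. Thus Lemma
\ref{l:basic}~(i) says that
\begin{equation}\label{mass}
  \E(W_n\,m^{X_n}\,{\bf 1}_{\{X_n\ge1\}})=p_n .
\end{equation}
In particular $p_0>0$, for otherwise $W_0=0$ a.s.\ and $X_0$ would be
degenerate. Consider the truncated third moment
$$
  T_n(L):=\E\big[W_n\,m^{X_n}\,(X_n\wedge L)^2\big],\qquad 1\le L\le\infty .
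$$
It is non-decreasing in $L$, and by \eqref{mass},
\begin{equation}\label{trivial}
  p_n\le T_n(L)\le L^2 .
\end{equation}

\begin{lemma}\label{l:markov}
Let $n\ge0$ and $h\in[1,\infty)$. If $T_n(h)\le h^2/2$, then
$\varepsilon_n\ge\frac1{4mh}$.
\end{lemma}

\noindent{\it Proof.} On $\{1\le X_n\le h\}$, we have
$W_n\,m^{X_n}\le h(m-1)m^{X_n}\le mh\,(m^{X_n}-1)$. Splitting \eqref{mass}
according to whether $X_n\le h$ or not, we get
$$
  p_n\le mh\,\varepsilon_n+\frac{T_n(h)}{h^2}\le mh\,\varepsilon_n+\frac12\,.
$$
Since $1-p_n\le\varepsilon_n$, it follows that
$\frac12\le(1+mh)\varepsilon_n\le2mh\,\varepsilon_n$.\qed

\bigskip

Both theorems follow from Lemma \ref{l:markov} and the next proposition, which
is proved in Section \ref{s:key}.

\begin{proposition}\label{p:key}
There is a constant $c_4\ge1$ such that for all $n\ge0$ and all $L\in[1,\infty]$
with $L\ge n$,
$$
  c_4^{-1}\,b_n\,T_0(L)\le T_n(L)\le c_4\,b_n\,T_0(L).
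$$
\end{proposition}

Taking $L=n$ and using \eqref{trivial}, we obtain in particular
\begin{equation}\label{b<}
  p_0\,b_n\le b_n\,T_0(n)\le c_4\,n^2,\qquad n\ge1 .
\end{equation}

\section{Proof of Theorem \ref{t:upper}}
\label{s:upper}

Let $\delta:=\frac1{12m}$, let $k_0\ge0$ be the smallest integer such that
$(1+\delta)^{k_0}p_0^{1/2}\ge1$, and let $n_0:=4k_0+2$. Then
$n_0\lesssim\log(\ee/p_0)$. For $1\le n<n_0$ we have $\varepsilon_n\le1\le n_0/n$.
So it suffices to show that $\varepsilon_n\lesssim1/n$ for $n\ge n_0$.

Fix $n\ge n_0$, put $j:=\lfloor n/2\rfloor$, so that $j-k_0\ge n/4$, and define
$$
  y_k:=\big[2c_4\,b_k\,T_0(n)\big]^{1/2},\qquad 0\le k\le n .
$$
This sequence is non-decreasing, and $y_0\ge p_0^{1/2}$. We claim that
\begin{equation}\label{y}
  \frac{\delta n}{4}\le y_j\le y_n\le2c_4\,n .
\end{equation}
The last inequality follows from \eqref{b<}. For the first, we may suppose that
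$y_j\le n$. Let $k<j$ and $h:=\max\{y_k,1\}\le n$. By Proposition \ref{p:key},
$T_k(h)\le T_k(n)\le y_k^2/2\le h^2/2$, so $\varepsilon_k\ge\frac1{4mh}$ by Lemma
\ref{l:markov}. As $(1+x)^{1/2}\ge1+x/3$ on $[0,1]$,
$$
  y_{k+1}\ge y_k\,(1+\varepsilon_k)^{1/2}\ge y_k+\delta\,(y_k\wedge1),
  \qquad 0\le k<j .
$$
Thus the sequence is multiplied by at least $1+\delta$ at each step until it
reaches $1$, which takes at most $k_0$ steps. Afterwards, it gains at least
$\delta$ per step. Hence $y_j\ge\delta(j-k_0)$, and \eqref{y} is proved.

By \eqref{y}, $b_n/b_j=(y_n/y_j)^2\le c_5:=(8c_4/\delta)^2$. Lemma
\ref{l:basic}~(iii) then gives $\varepsilon_n\le c_5\,\varepsilon_k$ for
$j\le k<n$. Summing over $k$, we conclude that
$$
  \frac n2\,\varepsilon_n\le c_5\sum_{k=j}^{n-1}\varepsilon_k
  \le c_5\prod_{k=j}^{n-1}(1+\varepsilon_k)\le c_5\,\frac{b_n}{b_j}\le c_5^2\,,
$$
which completes the proof.\qed

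\section{Proof of Proposition \ref{p:key}}
\label{s:key}

Let $0<\theta\le\frac1m$. For integers $j\ge1$, put
$\rho_j:=\frac{\sin(j\theta)}{j\sin\theta}$. Summing a geometric progression, we have
\begin{equation}\label{geom}
  \sum_{\ell=0}^{j-1}\ee^{2\ii\ell\theta}=j\rho_j\,\ee^{\ii(j-1)\theta},
\end{equation}
so $|\rho_j|\le1$. Let $r:=m\rho_m\in(0,m]$, and define
$$
  s:=\sum_{\ell=0}^{m-1}\ee^{2\ii\ell\theta}=r\,\ee^{\ii(m-1)\theta},
  \qquad
  Z_n:=\ee^{-\ii\theta}\,G_n(s)=\E\big(r^{X_n}\ee^{\ii\theta W_n}\big),
$$
$$
  V_n(\theta):=-\frac{\im Z_n}{\sin\theta}\,.
$$
We show that $V_n(\theta)$ grows like $b_n$, and that it is comparable to a
truncated moment.

\begin{lemma}\label{l:mult}
There are constants $c_6\le\frac1m$ and $c_7$ such that for $0<\theta\le c_6$ and
$n\ge0$, we have $V_{n+1}(\theta)=\lambda_n\,V_n(\theta)$, where
$\lambda_n=\lambda_n(\theta)$ satisfies
$$
  \ee^{-c_7\theta}\,g_n^{m-1}\le\lambda_n\le\ee^{c_7\theta}\,g_n^{m-1}.
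$$
\end{lemma}

\noindent{\it Proof.} By \eqref{geom} with $j=m-1$, we have
$s-1=(m-1)\rho_{m-1}\,\ee^{\ii m\theta}$. Multiplying \eqref{rec} by
$\ee^{-\ii m\theta}$ therefore gives
$$
  r\,Z_{n+1}=Z_n^m+(m-1)\rho_{m-1}\,p_n^m .
$$
The last term is real. Taking imaginary parts and factoring
$Z_n^m-\overline Z_n^{\,m}$, we get
\begin{equation}\label{identity}
  \im Z_{n+1}=\lambda_n\,\im Z_n,\qquad
  \lambda_n:=\frac1r\sum_{\ell=0}^{m-1}Z_n^{\ell}\;\overline Z_n^{\,m-1-\ell}
  \in{\mathbb R}.
\end{equation}
Now $|r-m|\le|s-m|\le\sum_{\ell<m}2\ell\theta=m(m-1)\theta$. By Lemma
\ref{l:basic}~(ii), $|G_n(s)-g_n|\le\theta g_n$, whence $|Z_n/g_n-1|\le2\theta$.
So each of the $m$ terms of the sum in \eqref{identity}, once divided by
$g_n^{m-1}$, differs from $1$ by at most $(1+2\theta)^{m-1}-1$. Consequently
$\lambda_n/g_n^{m-1}=1+O(\theta)$ as $\theta\to0$, uniformly in $n$ and in the
law of $X_0$.\qed

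\begin{lemma}\label{l:size}
For $0<\theta\le\frac1m$ and $n\ge0$, we have
$V_n(\theta)\asymp\E\big[W_n\,m^{X_n}\,(\theta X_n\wedge1)^2\big]$.
\end{lemma}

\noindent{\it Proof.} Since $\E(W_n\,m^{X_n})=0$,
$$
  V_n(\theta)
  =\E\Big[W_n\,m^{X_n}-r^{X_n}\,\frac{\sin(\theta W_n)}{\sin\theta}\Big]
  =\E\big[W_n\,m^{X_n}\,(1-\rho_m^{X_n}\rho_{W_n})\,;\ W_n\ge1\big],
$$
because the first integrand vanishes when $X_n=0$ and when $W_n=0$. It remains to
check that for integers $k\ge1$ with $w:=(m-1)k-1\ge1$,
\begin{equation}\label{pointwise}
  1-\rho_m^k\,\rho_w\asymp(k\theta\wedge1)^2 .
\end{equation}
We use the usual estimate for the Dirichlet kernel:
\begin{equation}\label{dirichlet}
  1-|\rho_j|\asymp1-\rho_j\asymp(j\theta\wedge1)^2,\qquad j\ge2 .
\end{equation}
[If $j\theta>\pi$, then $j\sin\theta\ge2j\theta/\pi>2$, so $|\rho_j|\le\frac12$.
If $j\theta\le\pi$, then $\rho_j\ge0$; by \eqref{geom}, and since
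$1-\cos x\asymp x^2$ on $[-\pi,\pi]$, we have
$1-\rho_j=\frac1j\sum_{\ell=0}^{j-1}\{1-\cos((2\ell-j+1)\theta)\}
\asymp(j^2-1)\theta^2$.]

Let $j:=\max\{m,w\}$, so that $k/2\le j\le mk$. We have
$$
  1-|\rho_j|\le1-\rho_m^k\,\rho_w\le\min\{2,\ k(1-\rho_m)+(1-\rho_w)\}.
$$
By \eqref{dirichlet} (and $\rho_1=1$), the left-hand side is
$\gtrsim(k\theta\wedge1)^2$ and the right-hand side is
$\lesssim(k\theta\wedge1)^2$. This proves \eqref{pointwise}.\qed

\bigskip

\noindent{\it Proof of Proposition \ref{p:key}.} Suppose first that $L<\infty$,
and take $\theta:=c_6/L$. Since $n\theta\le c_6$, iterating Lemma \ref{l:mult}
gives $V_n(\theta)\asymp b_n\,V_0(\theta)$. Since
$\theta x\wedge1\asymp(x\wedge L)/L$ for $x\ge0$, Lemma \ref{l:size} gives
$V_k(\theta)\asymp T_k(L)/L^2$ for all $k\ge0$. Hence
$T_n(L)\asymp b_n\,T_0(L)$. The case $L=\infty$ follows by monotone
convergence.\qed

\section{Proof of Theorem \ref{t:main}}
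\label{s:main}

Theorem \ref{t:upper} shows that $\varepsilon_n\to0$. Assume now that
$\Lambda_0<\infty$. By \eqref{crit}, $(m-1)\Lambda_0\ge g_0\ge1$. Hence
$\log(\ee/p_0)\le2p_0^{-1/2}\lesssim(\Lambda_0/p_0)^{1/2}$, and the upper bound
also follows from Theorem \ref{t:upper}.

For the lower bound, let $n\ge1$ and
$h:=c_4\,[2(m-1)\Lambda_0/p_0]^{1/2}\,n\ge1$. Proposition \ref{p:key} with
$L=\infty$, together with \eqref{b<}, gives
$$
  T_n(h)\le T_n(\infty)\le c_4\,b_n\,T_0(\infty)
  \le\frac{c_4^2\,n^2}{p_0}\,(m-1)\Lambda_0=\frac{h^2}{2}\,.
$$
By Lemma \ref{l:markov},
$\varepsilon_n\ge\frac1{4mh}\gtrsim(p_0/\Lambda_0)^{1/2}\,\frac1n$.\qed

\section{Some additional results}
\label{s:more}

By \eqref{y}, $y_n\asymp n$. So the proof has also determined the order of the
product for every critical initial law.

\begin{proposition}\label{p:product}
There is a constant $c_8$ such that for all $n\ge c_8\log(\ee/p_0)$,
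$$
  \prod_{k=0}^{n-1}[\E(m^{X_k})]^{m-1}\asymp
  \frac{n^2}{\E\big[((m-1)X_0-1)\,m^{X_0}\,(X_0\wedge n)^2\big]}\,.
$$
\end{proposition}

If $\Lambda_0<\infty$, the right-hand side is of order $n^2$, as in
\cite[Propositions 1 and 2]{CDHLS}. If $\P(X_0=k)\sim a\,m^{-k}k^{-\alpha}$ with
$a>0$ and $2<\alpha<4$, the denominator is of order $n^{4-\alpha}$, so the
product is of order $n^{\alpha-2}$. This is Theorem 1.1 of Chen and
Shi~\cite{CS}, stated earlier for $\alpha\ne3$ in \cite{CEGM}. For $\alpha=4$,
the order is $n^2/\log n$.

\medskip

\noindent{\bf Remark.} (i) If $m\ge3$, then \eqref{mass} gives $p_0\ge1-p_0$, so
the logarithm in Theorem \ref{t:upper} is bounded. If $m=2$, it cannot be
removed. Indeed, for small $p>0$, the law giving masses $p$, $1-\frac{5p}4$,
$\frac p4$ to $0$, $1$, $2$ is critical, and $\P(X_n\ne1)\le2^n\,\frac{5p}4$.
Hence $\varepsilon_n\ge\frac12$ as long as $2^n\le\frac2{5p}$.

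(ii) Suppose that $\Lambda_0<\infty$. By \eqref{pointwise}, Proposition
\ref{p:key} and dominated convergence,
$$
  \lim_{\theta\to0}\frac{V_n(\theta)}{\theta^2}
  =\frac{(m-1)^2}{6}\,\E\big[X_n(X_n+1)\,W_n\,m^{X_n}\big].
$$
Up to a constant factor, this is the third-order combination
${\mathcal D}_n(m)$ of \cite{CDHLS}. The relation
${\mathcal D}_{n+1}(m)=g_n^{m-1}\,{\mathcal D}_n(m)$ found there is thus the
limiting case $\theta\to0$ of \eqref{identity}.

\end{document}
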